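\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
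\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\rH}{H}

\title{Galois deformations unramified at one prime above $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field of degree $d\geq 2$, and let $\rb$ be a two-dimensional modular mod $p$ representation of its Galois group which is unramified at a prime $\gp\mid p$ of degree one. We study the deformations of $\rb$ which stay unramified at $\gp$ and are unrestricted at the other primes above $p$. Under the Taylor--Wiles hypothesis and generic local hypotheses, we prove that their universal ring, with fixed determinant, is a complete intersection of Krull dimension $2d-2$, and that Mazur's lower bound for the dimension is attained. The proof shows that a larger component would produce too many Hilbert cusp forms of weight $(2,\dots,2,1)$.
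\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 7$ be a prime, $F$ a totally real field of degree $d\geq 2$, and $S$ a finite set of places of $F$ containing the infinite ones. Let $E$ be a finite extension of $\Q_p$ with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Given an absolutely irreducible representation $\rb:G_{F,S}\to\GL_2(\F)$, write $R$ for the $\cO$-algebra classifying its deformations whose determinant is the Teichm\"uller lift of $\det\rb$. Put $h^i=\dim_\F\rH^i(G_{F,S},\ad^0\rb)$.

\begin{thm*}[Mazur \cite{Maz}]\
\begin{enumerate}
\item $R$ is a quotient of $\cO[[x_1,\dots,x_{h^1}]]$ by at most $h^2$ relations. In particular $\dim R\geq 1+h^1-h^2$.
\item If $S$ contains all the places above $p$ and $\rb$ is totally odd, then $h^1-h^2=2d$.
\end{enumerate}
\end{thm*}

The dimension problem, raised by Mazur and stated as a conjecture by Gouv\^ea \cite{Gou}, asks whether this lower bound is the true dimension. Its analogue for characters is Leopoldt's conjecture.

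For totally odd $\rb$, modularity lifting theorems apply in two extreme cases. When $S$ contains every place above $p$, they give the expected dimension under suitable hypotheses (see B\"ockle \cite{Boc} and Allen \cite{All19}). When $S$ contains no place above $p$, Allen and Calegari \cite{AC} used them to show that $R$ is finite over $\cO$.

Much less is known in the mixed case, where $S$ contains some but not all of the places above $p$. Then $R$ has no point of regular Hodge--Tate weights, and Tate's Euler characteristic formula does not apply, so even $h^1-h^2$ is unknown. Schmidt \cite{Sch} computes the cohomology of the maximal pro-$p$ quotient of $G_{F,S}$ after adding suitable primes to $S$. Luo \cite{Luo} studies $h^1-h^2$ for arbitrary $S$, and shows that the dimension conjecture fails in that generality.

We determine the dimension of $R$ when one prime of degree one is left out. Let $\gp$ be a place with $F_\gp=\Q_p$, and let $\Sigma$ be the set of the other places above $p$. Assume that $\Sigma\subset S$ and $\gp\notin S$, and consider the following conditions:
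\begin{enumerate}
\item[(H1)] $\rb$ is modular, and its restriction to $G_{F(\zeta_p)}$ is absolutely irreducible.
\item[(H2)] $\rb(\Frob_\gp)$ has distinct eigenvalues $\bar\alpha\neq\bar\beta$.
\item[(H3)] $\rH^2(F_v,\ad^0\rb)=0$ for all $v\in\Sigma$.
\end{enumerate}
The fields $F_v$ for $v\in\Sigma$ are arbitrary, and so is the ramification away from $p$.

\begin{thm}\label{main}
Assume {\rm (H1)--(H3)}. Then:
\begin{enumerate}
\item $R$ is a complete intersection of Krull dimension $2d-2$.
\item $h^1-h^2=2d-3$. Hence $\dim R=1+h^1-h^2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
Assume {\rm (H1)--(H3)}. Then:
\begin{enumerate}
\item The local ring of $R[1/p]$ at any closed point is a complete intersection of dimension $2d-3$.
\item The map $\rH^2(G_{F,S},\ad^0\rb)\to\rH^2_{\text{\rm\'et}}(\Spec\cO_{F,S},\ad^0\rb)$ is an isomorphism.
\end{enumerate}
\end{cor}

The proof compares two counts. The inequality $\dim R\geq 2d-2$ is formal. If it were strict, a component of $\Spec R$ would be large enough to meet the potentially Barsotti--Tate loci at the places of $\Sigma$. In \S\ref{sec:points} we bound the length of these intersections from below. In \S\ref{sec:construction} we turn them into classical Hilbert cusp forms of weight $(2,\dots,2,1)$. As the level at $\Sigma$ grows, the number of forms so obtained is at least a constant times the volume. This is impossible, because weight one does not belong to the discrete series (Proposition \ref{limit}).

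\subsection*{Remarks}\

(i) We do not prove that $R$ is flat over $\cO$. The conjecture is often stated for the special fibre, as $\dim R/\varpi=h^1-h^2$. By Theorem \ref{main}, that stronger form is equivalent here to flatness, and it remains open.

(ii) The use of finiteness theorems and dimension counts to produce lifts is due to B\"ockle and to Khare and Wintenberger. Intersecting one global component with a local locus inside a regular ring is an idea of Allen \cite{All19}. We make it quantitative by means of the Breuil--M\'ezard formula of Gee and Kisin \cite{GK}.

(iii) Combining two ordinary forms into a classical form of weight one is the method of Buzzard and Taylor \cite{BT}. Ghate and Vatsal \cite{GV} applied it to locally split Hida families. Our argument with poles in Proposition \ref{classical} is related to the doubling method of Calegari and Geraghty \cite{CG} and to Schaeffer's Hecke stability \cite{Scha}.

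(iv) Limit multiplicities were used to bound the size of $p$-adic families by Calegari and Emerton \cite{CE}, in the setting of completed cohomology.

\subsection*{Notation}
Conditions (H1)--(H3) are in force from now on. We enlarge $E$ whenever necessary, which does not affect the statements. We fix an isomorphism $\bar\Q_p\simeq\C$, and write $\sigma_0$ for the real embedding of $F$ which induces $\gp$.

Frobenius elements are geometric and correspond to uniformizers under class field theory. The cyclotomic character $\epsilon$ is then $x\mapsto x|x|$ on $F_\gp^\times=\Q_p^\times$. Denoting Teichm\"uller lifts by $[\,\cdot\,]$, we put
$$\theta=(\epsilon/[\bar\epsilon])^{-1/2},\qquad \chi=[\bar\epsilon\det\rb],\qquad \psi=\chi\epsilon^{-1}=[\det\rb]\,\theta^2 ,$$
where $\theta$ takes its values in $1+p\Z_p$. The character $\chi$ is totally even and of order prime to $p$.

We put $\ga=\prod_{v\in\Sigma}v$ and $\Delta=\Nm\ga$. Since $d\geq2$, we have $\Delta>1$. The Hilbert--Samuel multiplicity of a local ring $A$ is written $e(A)$.

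\section{Preliminaries on deformation rings}

\subsection{A presentation of $R$}
Let $R^{\rm univ}$ classify the deformations of $\rb$ to $G_{F,S\cup\{\gp\}}$ with determinant $\psi$. Twisting by $\theta$, we identify $R$ with the largest quotient of $R^{\rm univ}$ over which the inertia group $I_\gp$ acts by the scalar character $\theta$. We write $\rho$ for the universal representation. By (H2) and Hensel's lemma, over $R$ we have
\begin{equation}\label{split}
\rho_{|G_{F_\gp}}\simeq\delta_\alpha\oplus\delta_\beta,\qquad \delta_{\alpha|I_\gp}=\delta_{\beta|I_\gp}=\theta ,
\end{equation}
where $\delta_\alpha$ and $\delta_\beta$ lift the unramified characters given by $\bar\alpha$ and $\bar\beta$.

For a finite place $v$, let $R_v^\square$ be the ring of lifts of $\rb_{|G_{F_v}}$ with determinant $\psi$. Since $\bar\epsilon$ is ramified at $\gp$, local duality gives
\begin{equation}\label{h2}
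\rH^2(F_\gp,M)=0\quad\text{for every finite unramified $\F[G_{F_\gp}]$-module $M$.}
\end{equation}

\begin{lemma}\label{pres}
We have $R\simeq\cO[[x_1,\dots,x_a]]/(f_1,\dots,f_b)$ with $a-b=2d-3$.
\end{lemma}

\begin{proof}
By Mazur's theorem, $R^{\rm univ}$ has such a presentation with $a-b=2d$. By \eqref{h2}, $R_\gp^\square$ is formally smooth over $\cO$ of relative dimension $6$. Its quotient over which inertia acts by $\theta$ is formally smooth of relative dimension $3$. Hence $R$ is cut out of $R^{\rm univ}$ by three equations.
\end{proof}

\subsection{Potentially Barsotti--Tate deformations}
Let $v\mid p$ and let $\tau_v$ be an inertial type with determinant $\chi_{|I_v}$. Let $R_v^{\tau_v}$ be the reduced $\cO$-flat quotient of $R_v^\square$ classifying the potentially crystalline lifts of type $\tau_v$ which have the Hodge--Tate weights of $1\oplus\epsilon^{-1}$. If it is nonzero, it is equidimensional of relative dimension $3+[F_v:\Q_p]$, and its generic fibre is regular \cite[Theorem 3.3.8]{Kis08}. We need the following known results, which use (H1) and $p\geq7$.

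\begin{thm}\label{BT}
Choose a type $\tau_v$ as above for every $v\mid p$, and let $R'$ be the quotient of $R^{\rm univ}$ defined by the rings $R_v^{\tau_v}$. Then:
\begin{enumerate}
\item $R'$ is finite over $\cO$.
\item Each $\bar\Q_p$-point $\rho_x$ of $R'$ comes from a Hilbert cusp form of parallel weight two, and local--global compatibility holds at every finite place.
\item Such a $\rho_x$ has no nontrivial first order deformation which has determinant $\psi$, is unramified outside $S\cup\{\gp\}$, and is de Rham above $p$.
\end{enumerate}
\end{thm}

Modularity is the theorem of Kisin \cite{Kis09} and Gee \cite{Gee06}, whose hypothesis on ordinary lifts is removed by \cite{BLGG}. Compatibility above $p$ is proved in \cite{Kis08}. For (1), see \cite[Proposition 3.1.5]{Gee11} together with \cite{BLGG}, or \cite[Theorem 6.1.1]{Sno}. These references fix a component of $R_v^\square$ at each $v\in S$ prime to $p$. This is harmless, since those rings are flat complete intersections \cite[Theorem 2.5]{Sho}. Part (3) is Allen's vanishing theorem for the adjoint Selmer group \cite{All16}.

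\begin{defn}
For $n\geq2$, let $\cT_n$ be the set of isomorphism classes of families $\tau=(\tau_v)_{v\in\Sigma}$ with $\tau_v=\mu_v\oplus\chi\mu_v^{-1}$, where $\mu_v$ is a character of $\cO_{F_v}^\times$ of conductor exactly $v^n$. Put
$$\sigma(\tau)=\bigotimes_{v\in\Sigma}\sigma(\tau_v),\qquad \sigma(\tau_v)=\Ind_{K_0(v^n)}^{\GL_2(\cO_{F_v})}(\mu_v\otimes\chi\mu_v^{-1}).$$
Let $R_\tau$ be the quotient of $R$ defined by the rings $R_v^{\tau_v}$ for $v\in\Sigma$.
\end{defn}

Since $p$ is odd and $\chi$ is tame above $p$, the character $\mu_v^2\chi^{-1}$ has conductor $v^n$. The representations $\sigma(\tau)$ are therefore irreducible and pairwise non-isomorphic.

\begin{lemma}\label{types}
There is $c>0$ such that, for all large $n$ and all $\tau\in\cT_n$,
$$\#\cT_n\geq c\Delta^n,\qquad \dim\sigma(\tau)\geq\Delta^n,\qquad \prod_{v\in\Sigma}e(R_v^{\tau_v}/\varpi)\geq c\Delta^n .$$
\end{lemma}

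\begin{proof}
The first two bounds are clear. Let $k_v$ be the residue field at $v$. By \cite[Theorem A]{GK}, there are integers $m_V\geq0$, indexed by the irreducible mod $p$ representations $V$ of $\GL_2(k_v)$ and independent of the type, such that
$$e(R_v^{\tau_v}/\varpi)=\sum_V m_V\,[\,\overline{\sigma(\tau_v)}:V\,].$$
The representation $\rb_{|G_{F_v}}$ has a potentially crystalline lift with these weights \cite[\S7]{Sno}, so $m_V>0$ for some $V$. The central character of this $V$ is determined by $\det\rb$, and so equals that of $\overline{\sigma(\tau_v)}$.

A non-central element of $\GL_2(\cO_{F_v})$ of order prime to $p$ has at most two fixed points on $\mathbb{P}^1(\cO_{F_v}/v^n)$. Hence the Brauer character of $\overline{\sigma(\tau_v)}$ is bounded by $2$ outside the centre. Pairing it with the character of the projective cover of $V$ gives
$$[\,\overline{\sigma(\tau_v)}:V\,]=c_V\dim\sigma(\tau_v)+O(1),\qquad c_V>0 .$$
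The third bound follows.
\end{proof}

\subsection{Deformations which are nearly ordinary at $\gp$}
Consider the lifts of $\rb_{|G_{F_\gp}}$ having a stable direct summand of rank one, on which $G_{F_\gp}$ acts by a character $\delta$ lifting the unramified character given by $\bar\alpha$. By (H2) this summand is unique and the condition is closed. By \eqref{h2}, the corresponding quotient of $R_\gp^\square$ is formally smooth of relative dimension $5$.

Let $R^\alpha_\tau$ be the quotient of $R^{\rm univ}$ defined by this condition at $\gp$ and by $\tau\in\cT_n$ at $\Sigma$. The character $\delta_{|I_\gp}$ makes it an algebra over $\Lambda=\cO[[1+p\Z_p]]$. We define $R^\beta_\tau$ in the same way. By \eqref{split}, $R_\tau$ is a quotient of both rings.

A $\bar\Q_p$-point of $R_\tau^\alpha$ is called \emph{arithmetic} if $\delta_{|I_\gp}$ has finite order there. At such a point, the restriction of $\delta^2\psi^{-1}$ to $I_\gp$ is $\epsilon$ times a nontrivial character of finite order. The representation is therefore potentially crystalline at $\gp$, and Theorem \ref{BT} applies to it.

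\begin{prop}\label{nord}\
\begin{enumerate}
\item $R^\alpha_\tau$ is finite over $\Lambda$, and $R_\tau$ is finite over $\cO$.
\item $R^\alpha_\tau[1/p]$ is reduced and flat over $\Lambda[1/p]$, and its arithmetic points are Zariski dense.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If we also impose $\delta_{|I_\gp}=1$, the local lifting ring at $\gp$ is still formally smooth, by \eqref{h2}. It is thus a quotient of $R_\gp^{1\oplus\chi}$. Theorem \ref{BT}(1) and Nakayama's lemma show that $R_\tau^\alpha$ is finite over $\Lambda$. On $R_\tau$, the algebra $\Lambda$ acts through the character $\theta$.

(2) Let $t$ be the number of finite places in $S\cup\{\gp\}$, and let $R^{\rm loc}$ be the completed tensor product of our local lifting rings at these places. Its generic fibre is Cohen--Macaulay, of pure dimension $3t+d+1$. By \cite[Proposition 3.1.1]{Gee11}, there is an integer $r$ such that
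$$R^\alpha_\tau[[y_1,\dots,y_{4t-1}]]\simeq R^{\rm loc}[[x_1,\dots,x_{r+t-1}]]/(f_1,\dots,f_{r+d}).$$
Hence $R^\alpha_\tau[1/p]$ has dimension at least $1$ at each closed point. By (1) the dimension is exactly $1$, so the $f_i$ form a regular sequence on the generic fibre. It follows that $R^\alpha_\tau[1/p]$ is Cohen--Macaulay and flat over $\Lambda[1/p]$. Each of its components maps onto $\Spec\Lambda[1/p]$, and so contains infinitely many arithmetic points.

Consider a tangent vector to the fibre over $\Lambda$ at an arithmetic point. At $\gp$ it is an extension of $V_2\otimes\epsilon^{-1}$ by $V_1$, with $V_1$ and $V_2$ potentially unramified. Such an extension is de Rham. The vector is also potentially crystalline at $\Sigma$, so it vanishes by Theorem \ref{BT}(3). Thus $R^\alpha_\tau[1/p]$ is \'etale over $\Lambda[1/p]$ at the arithmetic points. Being Cohen--Macaulay and generically reduced, it is reduced.
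\end{proof}

\section{Points on a component of excess dimension}\label{sec:points}

\begin{prop}\label{excess}
Assume that $\dim R\geq 2d-1$. Then for all large $n$ and all $\tau\in\cT_n$,
$$\dim_E R_\tau[1/p]\ \geq\ \prod_{v\in\Sigma}e(R_v^{\tau_v}/\varpi).$$
\end{prop}

\begin{proof}
Let $Z$ be a quotient of $R$ which is a domain of dimension at least $2d-1$. Put
$$P=\widehat{\bigotimes}_{v\in\Sigma}R_v^\square,\qquad P_\tau=\widehat{\bigotimes}_{v\in\Sigma}R_v^{\tau_v}.$$
By (H3), $P$ is a power series ring over $\cO$. By Lemma \ref{types}, $P_\tau\neq0$. It has pure codimension $2\sum_{v\in\Sigma}[F_v:\Q_p]=2d-2$ in $P$.

A choice of basis for $\rho$ gives a map $P\to Z$, which we extend to a surjection $Q=P[[x_1,\dots,x_s]]\to Z$. Put $Q_\tau=P_\tau[[x_1,\dots,x_s]]$. The ring $Z_\tau=Z\otimes_QQ_\tau$ is a quotient of $R_\tau$, so it is finite over $\cO$.

Denote reduction modulo $\varpi$ by a bar. Since $\bar Z\otimes_{\bar Q}\bar Q_\tau$ has finite length and $\bar Q$ is regular, Serre's dimension inequality \cite[Chapter V]{Ser} gives $\dim\bar Z\leq2d-2$. Therefore $Z$ is $\cO$-flat and $\dim\bar Z=2d-2$. These are the only properties of $Z$ used below, and they persist when $E$ is enlarged.

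The modules $\bar Z$ and $\bar Q_\tau$ thus have complementary dimensions. By reduction to the diagonal, their intersection number is the multiplicity of $\bar Z\,\widehat\otimes_\F\,\bar Q_\tau$ with respect to the diagonal ideal. This is at least its multiplicity with respect to the maximal ideal, so
\begin{equation}\label{serre}
\sum_i(-1)^i\dim_\F\Tor_i^{\bar Q}(\bar Z,\bar Q_\tau)\ \geq\ e(\bar Z)\,e(\bar Q_\tau)\ \geq\ \prod_{v\in\Sigma}e(R_v^{\tau_v}/\varpi).
\end{equation}

The complex $Z\otimes^{\mathbf L}_QQ_\tau$ has bounded homology which is finite over $\cO$. By flatness, its derived reduction is $\bar Z\otimes^{\mathbf L}_{\bar Q}\bar Q_\tau$. The left side of \eqref{serre} is therefore equal to
$$\sum_i(-1)^i\dim_E\Tor_i^Q(Z,Q_\tau)[1/p].$$
At each closed point of $Z_\tau[1/p]$, both $Q[1/p]$ and $Q_\tau[1/p]$ are regular, so the second is cut out of the first by a regular sequence. The local $\Tor$ groups are then Koszul homology groups of finite length. Their alternating length is at most the length of the group in degree zero \cite[Chapter IV]{Ser}. The sum is thus at most $\dim_EZ_\tau[1/p]\leq\dim_ER_\tau[1/p]$.
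\end{proof}

\section{Hilbert modular forms of weight $(2,\dots,2,1)$}

\subsection{Modular varieties and $q$-expansions}
The entries of our weight do not have the same parity, so we work with $\SL_2$. Let $\A$ be the ring of finite adeles of $F$ away from $\gp$, and let $\go$ be the localization of $\cO_F$ at $\gp$. Write $D(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$. Fix an integer $N\geq4$ prime to $p$. It is chosen in Lemma \ref{whit}, independently of $n$.

Let $K^+\subset\GL_2(\A)$ be the group which is $K_1(N)$ away from $p$ and $\GL_2(\cO_{F_v})$ at $v\in\Sigma$. Let $K_n\subset K^+$ be the subgroup of matrices congruent to $1$ modulo $\ga^n$. Put
$$M_n=\SL_2(\go)\backslash\bigl(\gH^d\times\GL_2(\A)\bigr)/K_n .$$
Its components are indexed by $\A^\times/\det K_n$, and each is represented by some $D(y)$. The point $(z,g)$ corresponds to the abelian variety
$$A=\C^d/\{az+b\ :\ (a,b)\in\go^2,\ (a,b)g\text{ integral}\},$$
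with its natural polarization and level structure.

A form of weight $k\in\Z^d$ on $M_n$ is a family of holomorphic functions $f_g$ on $\gH^d$, indexed by $g\in\GL_2(\A)/K_n$, such that $f_{\gamma g}(\gamma z)=j(\gamma,z)^kf_g(z)$ for $\gamma\in\SL_2(\go)$. Here $j$ is the usual automorphy factor. We write
$$f_g(z)=\sum_{\nu\in\go}a_g(\nu)e^{2\pi i\Tr(\nu z)} .$$

For a totally positive $y\in\go^\times$, the map $(z,g)\mapsto(yz,D(y)g)$ changes only the polarization, by a scalar. We call it a \emph{rescaling}. Up to rescaling there are finitely many components, so we may assume that all the components and their cusps are defined over $E$.

At level $K^+$, each component has a Deligne--Pappas model over $\cO$. It is flat and normal, with geometrically irreducible special fibre \cite{DP}. It has a toroidal compactification $X$ carrying a semi-abelian scheme (\cite{Rap}, \cite[\S2]{Dia}). Let $Y$ be the disjoint union of the normalizations of these schemes $X$ in the components of $M_n$. Let $Y^\circ$ be the complement of the boundary.

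The $p$-divisible group $A[\gp^\infty]$ has dimension $1$ and height $2$. Let $\omega$ be its Hodge bundle, let $H$ be its Hasse invariant, and let $\lambda$ be the determinant of the Hodge bundle of $A$. These extend to $Y$, and $H$ is invertible along the boundary. The sections of
$$\cL_j=\lambda^2\otimes\omega^{j-2}$$
on the generic fibre are the forms of weight $j$ at $\sigma_0$ and weight $2$ elsewhere. From now on $k$ denotes the weight of $\cL_1$.

By the Serre--Tate theorem, $A[\gp^\infty]$ and $A[\ga^\infty]$ deform independently, and the covering $Y\to X$ involves only $A[\ga^\infty]$. So the completed local rings of $Y^\circ$ at geometric closed points of the special fibre have the form
\begin{equation}\label{local}
C[[t]],
\end{equation}
where $C$ is normal and $\cO$-flat and $t$ is the deformation parameter of $A[\gp^\infty]$. Where $H$ vanishes, it is a unit times $t$. In particular, $H$ is not a zero divisor on $Y/\varpi$.

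Let $Y^{\rm ord}$ be the locus $H\neq0$ in the formal completion of $Y$. Let $\Ig_m\to Y^{\rm ord}$ be the finite \'etale covering which classifies the embeddings $\mu_{p^m}\hookrightarrow A[\gp^m]$. A classical form of parallel weight two with additional level $\Gamma_1(\gp^m)$ defines an element of $\rH^0(\Ig_m,\lambda^2)[1/p]$. Put
$$\mathcal V=\varprojlim_i\varinjlim_m\rH^0(\Ig_m/\varpi^i,\lambda^2),$$
the limits being taken on each component separately. As in \cite{Kat}, the canonical trivialization of $\omega$ identifies $\rH^0(Y^{\rm ord},\cL_j)$ with the part of $\mathcal V$ on which each diamond operator $\langle a\rangle$, $a\in\Z_p^\times$, acts by $a^{j-2}$.

Put $\cG=\A^\times D(\A^\times)K^+$, where $\A^\times$ is the centre. Consider the cusps of $\Ig_m$ above the standard cusp $\infty$ of the scheme $X$ attached to $g=D(y)$. Up to a nonzero constant depending only on $g$, the $q$-expansions of a section $f$ at these cusps are given by the coefficients $a_{g'}(\nu)$ of the forms $\langle a\rangle f$, with $g'\in gK^+$.

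\begin{lemma}\label{qexp}
A section of $\cL_j$ over $\Ig_m/\varpi^i$, or over the complement of its boundary, is zero if its $q$-expansions at the cusps above $\infty$ are zero.
\end{lemma}

\begin{proof}
Since $Y$ is normal, $\Ig_m/\varpi^i$ has no embedded component. Each of its irreducible components has dimension $d$ and is finite over the irreducible scheme $(X/\varpi)[1/H]$. It therefore maps onto that scheme and contains a point above $\infty$. So the section vanishes at all the generic points.
\end{proof}

\subsection{A criterion for classicality}
Fix a totally positive $\xi\in\cO_F$ which is a uniformizer at $\gp$ and a unit at the places of $\Sigma$. We recall the integral Hecke operator at $\gp$ (compare \cite{Dia}), and check that its construction works on our model.

Let $p_1:Y_0(\gp)\to Y^\circ$ classify the subgroups of order $p$ of $A[\gp]$. It is finite flat of degree $p+1$. By \eqref{local}, the completed local rings of $Y_0(\gp)$ are of the form $C[[t]]$ or $C[[x,y]]/(xy-p)$, so it is normal. Dividing $A$ by the subgroup therefore defines a morphism $p_2:Y_0(\gp)\to Y^\circ$. Pulling back along the isogeny and taking the trace gives a map
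$$p_{1*}p_2^*\cL_j\longrightarrow\cL_j .$$
On the ordinary locus, the contribution of the \'etale subgroups is divisible by $p$ and that of the canonical subgroup is divisible by $p^j$. For $j\geq1$, the map is thus divisible by $p$ everywhere, by normality. We call the quotient $T$. On the ordinary locus it decomposes accordingly as $T=U+p^{j-1}V$.

The $p+1$ quotients correspond to the matrices $\left(\begin{smallmatrix}1/\xi&b/\xi\\0&1\end{smallmatrix}\right)$, for $b$ modulo $\gp$, and $\left(\begin{smallmatrix}1&0\\0&1/\xi\end{smallmatrix}\right)$. In weight $k$, the coefficient of $Tf$ at $(g,\nu)$ is therefore
\begin{equation}\label{Tq}
a_{D(\xi)^{-1}g}(\xi\nu)+\frac{\Nm(\xi)^2}{p\,\sigma_0(\xi)}\;a_{\xi^{-1}D(\xi)g}(\nu/\xi),
\end{equation}
where the second term is zero if $\nu/\xi\notin\go$.

\begin{prop}\label{classical}
Let $B$ be a finite flat $\cO$-algebra and let $f\in\rH^0(Y^{\rm ord},\cL_1)\otimes B$. Assume that each rescaling multiplies $f$ by a unit, and that $Tf=bf$ for some $b\in B$. Then $f$ comes from $\rH^0(Y,\cL_1)\otimes B$.
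\end{prop}

\begin{proof}
We first describe the effect of $U$ and $V$ on poles along $H=0$, modulo $\varpi$. Let $s$ be a local section of $\cL_1$ with a pole of order $m\geq1$.

The section $H^ms$ is regular, of weight $1+m(p-1)\geq2$ at $\sigma_0$. In that weight $T=U$ modulo $p$, and $U$ commutes with $H$. Hence $Us$ has a pole of order at most $m$.

Let $\phi:Y^\circ/\varpi\to Y^\circ/\varpi$ be the quotient by the kernel of Frobenius in $A[\gp]$. It is surjective and does not change $A[\ga^\infty]$. In the coordinates \eqref{local} at a zero of $H$, it is an isomorphism on $C/\varpi$ and sends $t$ to a unit times $t^p$. The dual isogeny is the Verschiebung, so $Vs=\phi^*s/H$. Hence $Vs$ has a pole of order $pm+1$. It follows that $T=U+V$ strictly increases the maximal order of a pole.

Let $\cP_i$ be the sheaf of polar parts along $H=0$ of sections of $\cL_1\otimes B/\varpi^i$. Since $H$ is not a zero divisor modulo $\varpi$, the sequence
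$$0\to\cP_1\xrightarrow{\ \varpi^i\ }\cP_{i+1}\to\cP_i\to0$$
is exact, and $T$ acts compatibly on its global sections. We show by induction on $i\geq0$ that the image of $f$ in $\cP_i$ is zero.

If this holds for $i$, the image of $f$ in $\cP_{i+1}$ is $\varpi^iP$, where $P$ is a section of $\cP_1$ with $TP=bP$. There are finitely many components up to rescaling, so the order of the poles of $P$ is bounded. If $P\neq0$, let $m$ be the maximal order. Then $TP$ has a pole of order greater than $m$, while $bP$ does not. Hence $P=0$.

Thus $f$ extends to the whole formal completion of $Y$. The components of $Y$ are proper over $\cO$, so $f$ is algebraic.
\end{proof}

\subsection{An upper bound for the number of classical forms}
Let $\Omega$ be the restriction of $\chi|\cdot|^{-2}$ to $\A^\times$. Let $\cS_n$ be the space of forms of weight $k$ on $M_n$ such that
\begin{equation}\label{equiv}
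f_{ug}=\Omega(u)f_g,\qquad f_{D(y)g}(yz)=\theta(y)^{-1}f_g(z)
\end{equation}
for all $u\in\A^\times$ and all totally positive $y\in\go^\times\subset F_\gp^\times$. These are cusp forms, since $k$ is not parallel. The group $\prod_{v\in\Sigma}\GL_2(\cO_{F_v})$ acts on $\cS_n$ by right translation.

The next statement is a limit multiplicity theorem of the kind proved by DeGeorge--Wallach \cite{DW} and Savin \cite{Sav}. We give a direct proof.

\begin{prop}\label{limit}
As $n\to\infty$, we have $\dim\cS_n=o(\Delta^{3n})$.
\end{prop}

\begin{proof}
The quotient of $\A^\times$ by $\det K_n$, the squares and the totally positive elements of $\go^\times$ is finite. It does not depend on $n$, because $p$ is odd. By \eqref{equiv}, an element of $\cS_n$ is thus determined by the $f_g$ for $g$ in a fixed finite set. So it suffices to show that $\dim S_k(\Gamma_n)=o([\Gamma_0:\Gamma_n])$, where $\Gamma_n\subset\SL_2(F)$ is the principal congruence subgroup of level $N\ga^n$ of a fixed lattice.

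Let $\beta_n(z)=\sum_f|f(z)|^2y^k$, where $y=\mathrm{Im}\,z$ and $f$ runs over an orthonormal basis of $S_k(\Gamma_n)$. The measure on $\gH^d$ is fixed once and for all. The function $\beta_n$ is $\Gamma_0$-invariant, and
$$\frac{\dim S_k(\Gamma_n)}{[\Gamma_0:\Gamma_n]}=\int_{\Gamma_0\backslash\gH^d}\beta_n .$$
By dominated convergence, it is enough to prove that $\beta_n$ tends to $0$ pointwise and is uniformly bounded.

Identify $\gH^d$ with the unit polydisc, centred at $z$. If the polydisc of radius $r<1$ embeds in $\Gamma_n\backslash\gH^d$, the mean value inequality gives
$$\beta_n(z)\prod_\sigma\int_{|w|<r}(1-|w|^2)^{k_\sigma-2}\,|dw\wedge d\bar w|\ \ll\ 1 .$$
Every $r<1$ is allowed once $n$ is large. The factor at $\sigma_0$ tends to infinity as $r\to1$, because $k_{\sigma_0}=1$. Hence $\beta_n(z)\to0$. The same inequality with a small $r$ bounds $\beta_n$ uniformly on compact sets.

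It remains to bound $\beta_n$ near a cusp of $\Gamma_0$, which we move to $\infty$. The translations in $\Gamma_n$ form a fractional ideal $L$. There is $c>0$, independent of $n$, such that for $\Nm y$ large the region
$$\{x'+iy'\ :\ x'\in\mathbb R^d/L,\ \ 1-2c\leq y'_\sigma/y_\sigma\leq1-c\}$$
embeds in $\Gamma_n\backslash\gH^d$. Parseval's formula on this region and the Cauchy--Schwarz inequality give
$$\beta_n(z)\ \ll\ \frac{\Nm y}{\Nm L}\sum_{\nu\in L^\vee,\ \nu\gg0}e^{-4\pi c\Tr(\nu y)} .$$
A nonzero element of $L^\vee$ has norm at least $\Nm L^\vee$ in absolute value. So a box with sides parallel to the axes and of volume less than $\Nm L^\vee$ contains at most one point of $L^\vee$. It follows that the number of $\nu\gg0$ with $\Tr(\nu y)\leq u$ is $O(u^d\Nm L/\Nm y)$ for all $u>0$. Therefore $\beta_n(z)\ll1$.
\end{proof}

\section{Construction of classical forms from $R_\tau$}\label{sec:construction}

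Fix $\tau\in\cT_n$, and let $\cA$ be the quotient of $R_\tau^\alpha$ by its $\varpi$-power torsion.

For an arithmetic point $x$, let $\Pi_x$ be the finite part of the corresponding automorphic representation. We normalize it as follows. If the Weil--Deligne representation at $v$ is $\eta_1\oplus\eta_2$, then $\Pi_{x,v}$ is the normalized induction of $\eta_1|\cdot|^{-1/2}\otimes\eta_2|\cdot|^{-1/2}$. Its Kirillov functions are then combinations of $\eta_1$ and $\eta_2$ near $0$, and the central character is $\chi|\cdot|^{-2}$. A Whittaker function $W$ of $\Pi_x$ gives a cusp form
$$\Phi(z,g)=\sum_{\nu\gg0}W(D(\nu)g)e^{2\pi i\Tr(\nu z)},$$
which satisfies $\Phi(\gamma z,\gamma g)=j(\gamma,z)^2\Phi(z,g)$ for all $\gamma\in\GL_2(F)$ of totally positive determinant.

\begin{lemma}\label{whit}
For a suitable $N$ depending only on $\rb$ and $S$, there is a function $W:\cG\to\cA[1/p]$ with $W(ug)=\Omega(u)W(g)$ for $u\in\A^\times$, such that:
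\begin{enumerate}
\item At each arithmetic point $x$, it specializes to the Whittaker function of a vector of $\bigotimes_{v\neq\gp}\Pi_{x,v}$. This vector is fixed by $K_n$, and $K_0(v^n)$ acts on it by $\mu_v\otimes\chi\mu_v^{-1}$ for $v\in\Sigma$.
\item For each $g\in\cG$, the values $W(D(y)g)$, $y\in\A^\times$, lie in $p^{-C}\cA$ for some $C$.
\item The $E$-span of the values $W(D(y))$ contains the algebra generated by the $\Tr\rho(\Frob_v)$ for $v\notin S\cup\{\gp\}$.
\item The image of $W$ in $R_\tau[1/p]$ is unchanged if $\alpha$ is replaced by $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define local factors $W_v$ using additive characters of conductor $\cO_{F_v}$. We then take their product, translated by an idele generating the different.

For $v\notin S\cup\{\gp\}$, take the spherical vector. Its value at $D(y)$ is $\Tr\Sym^{v(y)}\rho(\Frob_v)$ if $v(y)\geq0$, and $0$ otherwise.

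For $v\in S$ prime to $p$, take the vector whose Kirillov function is the characteristic function of $\cO_{F_v}^\times$. The conductors of the lifts of $\rb$ are bounded, so this vector is fixed by $K_1(N)$ for a suitable $N$. At the places considered so far, no further values are needed on $\cG$.

Now let $v\in\Sigma$. The Weil--Deligne representations of the points of $R_v^{\tau_v}[1/p]$ form a family over that ring \cite[\S2]{Kis08}. The two characters of $\tau_v$ are distinct, so this family is a sum $\eta_1\oplus\eta_2$, where $\eta_1$ extends $\mu_v$ and $\eta_1\eta_2=\chi|\cdot|^{-1}$. Let $\varpi_v$ be a uniformizer and put $u_i=\eta_i(\varpi_v)\in\cA[1/p]^\times$.

These are crystalline Frobenius eigenvalues in weight two, so they have absolute value at most $1$ at every closed point. Their characteristic polynomials over $\Lambda[1/p]$ therefore have coefficients in $\Lambda$. Hence the positive powers of $u_1$ and $u_2$ have bounded denominators.

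Let $s$ be the standard section of the induced representation whose restriction to $\GL_2(\cO_{F_v})$ is supported on $K_0(v^n)$. Let $e_v$ be the additive character. For $h\in\GL_2(\cO_{F_v})$, the Jacquet integral of $s$ at $D(y)h$ is
$$\eta_2(y)\int_{F_v}s\left(\left(\begin{smallmatrix}0&-1\\1&x\end{smallmatrix}\right)h\right)e_v(-xy)\,dx .$$
For $v(x)\leq-n$, the value of $s$ in this integral is $(\eta_2/\eta_1)(x)\,|x|^{-1}s(h)$. As $\eta_2/\eta_1$ is ramified, this range contributes at most one Gauss sum. So the values are Laurent polynomials in $u_1$ with algebraic coefficients. They vanish for $v(y)\ll0$. For $v(y)\gg0$ they equal $c_1\eta_1(y)+c_2\eta_2(y)$, where $c_1$ and $c_2$ are Laurent polynomials depending only on $h$.

For every nonzero value of $u_1$, the induced representation is irreducible and $s$ is a twist of its new vector. The value at the identity thus never vanishes, so it is a monomial in $u_1$. We divide by it to obtain $W_v$, with $W_v(1)=1$.

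Properties (1)--(3) follow from these formulas. Property (4) holds because $W$ depends only on the restrictions of $\rho$ at the places $v\neq\gp$.
\end{proof}

\begin{prop}\label{construct}
The multiplicity of $\sigma(\tau)$ in $\cS_n$ is at least $\dim_ER_\tau[1/p]$.
\end{prop}

\begin{proof}
\emph{Step 1: forms of weight two.} Let $x$ be an arithmetic point, and let $\delta_x$ be the specialization of $\delta$, viewed as a smooth character of $F_\gp^\times$. The function $\delta_x\cdot\mathbf 1_{\Z_p}$ belongs to the Kirillov model of $\Pi_{x,\gp}$. It is fixed by the integral upper unipotent matrices. For $a,b\in\Z_p^\times$, the matrix $\mathrm{diag}(a,b)$ acts on it by $\delta_x(a/b)\chi(b)$.

Combining it with the vector of Lemma \ref{whit}, we obtain a classical form $f_x$ of parallel weight two on the covering of $M_n$ of some level $\Gamma_1(\gp^m)$. Its nebentypus at $\gp$ is the specialization of
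$$\kappa=\delta^2\chi^{-1}:\Z_p^\times\to\cA^\times .$$
Its coefficients are the specializations of
$$\mathbf a_g(\nu)=W(D(\nu)g)\,\delta(\nu)\qquad(g\in\cG,\ \nu\in\go,\ \nu\gg0).$$

\emph{Step 2: passage to the limit.} Let $\ell:\cA\to\cO$ be a continuous $\cO$-linear map. By Proposition \ref{nord}, the kernels of the arithmetic points have zero intersection. By Chevalley's lemma, $\ell$ modulo $\varpi^i$ vanishes on a finite intersection $I$ of these kernels. The algebra $\cA/I$ is reduced and finite free over $\cO$, so $\ell$ modulo $\varpi^i$ lifts to a linear map $\ell_i:\cA/I\to\cO$. This map is a $\bar\Q_p$-linear combination of arithmetic points.

Let $f_i$ be the same combination of the forms $f_x$. The coefficients of $\langle a\rangle f_i$ are $\ell_i(\kappa(a)\mathbf a_g(\nu))$. By Lemmas \ref{whit}(2) and \ref{qexp}, the $f_i$ are defined over $E$ and converge in $\mathcal V[1/p]$ on each component. Their limit $f_\ell$ is such that $\langle a\rangle f_\ell$ has coefficients $\ell(\kappa(a)\mathbf a_g(\nu))$.

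\emph{Step 3: specialization to weight one.} Let $B$ be the quotient of $R_\tau$ by its torsion. It is a finite flat $\cO$-algebra and a quotient of $\cA$. Since $\det\rb$ is unramified at $\gp$, \eqref{split} shows that in $B$ we have
$$\kappa(a)=\theta(a)^2[\bar a]^{-1}=a^{-1}.$$
So $f_\ell$ is a section of $\cL_1$ whenever $\ell$ factors through $B$.

Letting $\ell$ run over a basis of $\Hom_\cO(B,\cO)$, we obtain a section $f_\alpha$ of $\cL_1\otimes B[1/p]$ over $Y^{\rm ord}$, with coefficients $W(D(\nu)g)\delta_\alpha(\nu)$. The same construction with $R_\tau^\beta$ gives a section $f_\beta$. By Lemma \ref{whit}(4), its coefficients are $W(D(\nu)g)\delta_\beta(\nu)$.

These formulas and Lemma \ref{qexp} show that both sections satisfy \eqref{equiv}, and that $K_0(v^n)$ acts on them by $\mu_v\otimes\chi\mu_v^{-1}$. In particular, rescalings multiply them by units, so a single power of $p$ makes them integral on all the components.

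\emph{Step 4: classicality.} Put $\alpha=\delta_\alpha(\xi)$ and $\beta=\delta_\beta(\xi)$. By (H2), $\alpha-\beta$ is a unit of $B$. Set
$$f=\frac{\alpha f_\alpha-\beta f_\beta}{\alpha-\beta},\qquad c_m=\frac{\alpha^{m+1}-\beta^{m+1}}{\alpha-\beta}\quad(m\geq-1).$$
For $\nu=\xi^mu$ with $u\in\go^\times$, the coefficient of $f$ at $(g,\nu)$ is $W(D(\nu)g)\,\theta(u)\,c_m$. Writing $\chi_\gp$ for the local component of $\chi$, the product formula and the relation $\delta_\alpha\delta_\beta=\psi$ give
$$\Omega(\xi)=\chi_\gp(\xi)^{-1}\,\frac{\Nm(\xi)^2}{p^2},\qquad \alpha\beta=\chi_\gp(\xi)\,\frac{p}{\sigma_0(\xi)} .$$
Hence $\Nm(\xi)^2/(p\,\sigma_0(\xi))=\Omega(\xi)\,\alpha\beta$. By \eqref{Tq}, the coefficient of $Tf$ at $(g,\nu)$ is
$$W(D(\nu)g)\,\theta(u)\,(c_{m+1}+\alpha\beta\,c_{m-1})=(\alpha+\beta)\,W(D(\nu)g)\,\theta(u)\,c_m .$$
Thus $Tf=(\alpha+\beta)f$, and $f$ is classical by Proposition \ref{classical}.

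\emph{Step 5: counting.} We now have a linear map $\ell\mapsto\ell(f)$ from $\Hom_\cO(B,\bar\Q_p)$ to $\cS_n$. The coefficient of $\ell(f)$ at $g=D(y)$ and $\nu=1$ is $\ell(W(D(y)))$. The ring $R$ is topologically generated by traces of Frobenius elements, so the $W(D(y))$ span $B[1/p]$ by Lemma \ref{whit}(3). The map is therefore injective. Its image lies in the subspace on which each $K_0(v^n)$ acts by $\mu_v\otimes\chi\mu_v^{-1}$. By Frobenius reciprocity, the dimension of that subspace is the multiplicity of $\sigma(\tau)$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{maincor}}

\subsection*{Proof of Theorem \ref{main}}
(1) Suppose that $\dim R\geq2d-1$. For large $n$, Proposition \ref{construct}, Proposition \ref{excess} and Lemma \ref{types} give
$$\dim\cS_n\ \geq\ \sum_{\tau\in\cT_n}\dim\sigma(\tau)\cdot\dim_ER_\tau[1/p]\ \geq\ c^2\Delta^{3n}.$$
This contradicts Proposition \ref{limit}. Hence $\dim R\leq2d-2$. By Lemma \ref{pres} equality holds, and the relations $f_1,\dots,f_b$ form a regular sequence.

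(2) By (1) and Mazur's bound, $h^1-h^2\leq2d-3$. For the opposite inequality, put $M=\ad^0\rb$, $\mathcal X=\Spec\cO_{F,S}$ and $G'=G_{F,S\cup\{\gp\}}$. Since $p$ is invertible on $\mathcal X\smallsetminus\{\gp\}$, the \'etale cohomology of $M$ on that scheme is the cohomology of $G'$. By \eqref{h2}, the excision sequence at $\gp$ reads
\begin{multline*}
0\to\rH^1_{\text{\'et}}(\mathcal X,M)\to\rH^1(G',M)\to\rH^1(F_\gp,M)/\rH^1_{\rm ur}(F_\gp,M)\\
\to\rH^2_{\text{\'et}}(\mathcal X,M)\to\rH^2(G',M)\to0 .
\end{multline*}
The local term has dimension $3$, and $\rH^1_{\text{\'et}}(\mathcal X,M)=\rH^1(G_{F,S},M)$. Therefore
\begin{equation}\label{euler}
h^1-\dim\rH^2_{\text{\'et}}(\mathcal X,M)=2d-3 .
\end{equation}
By the Hochschild--Serre spectral sequence, $\rH^2(G_{F,S},M)$ injects into $\rH^2_{\text{\'et}}(\mathcal X,M)$. Hence $h^1-h^2\geq2d-3$. \qed

\subsection*{Proof of Corollary \ref{maincor}}
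A closed point of $R[1/p]$ is a prime of $R$ with one-dimensional quotient, so (1) follows from Theorem \ref{main}(1). The map in (2) is injective, and its source and target have the same dimension by \eqref{euler} and Theorem \ref{main}(2). \qed

\section{Examples}

Suppose that $p$ is unramified in $F$ and that $\rb$ is unramified at all the places above $p$. Then (H3) holds, by the argument giving \eqref{h2}. This is the case for the reduction of a Hilbert cusp form of parallel weight one and level prime to $p$, so only (H1) and (H2) need to be checked there.

For a concrete case, take $p=11$ and the odd two-dimensional representation of the group $\mathrm{Gal}(L/\Q)\simeq\mathfrak S_3$, where $L$ is the Hilbert class field of $\Q(\sqrt{-23})$. Let $F\neq\Q$ be any totally real field which is unramified at $11$ and $23$ and has a prime $\gp\mid11$ of degree one. Let $\rb$ be the reduction of this representation, restricted to $G_F$.

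The inertia groups at $23$ generate $\mathfrak S_3$, so $\rb$ remains absolutely irreducible over $F(\zeta_{11})$. It is modular by automorphic induction. Since $11$ is inert in $\Q(\sqrt{-23})$, the eigenvalues of $\rb(\Frob_\gp)$ are $1$ and $-1$.

Theorem \ref{main} therefore applies to every $S$ which omits $\gp$ and contains the other places above $11\cdot23\cdot\infty$. The Artin representation itself is a point of $R[1/p]$. So in this case the generic fibre is nonempty, and all its components have dimension exactly $2d-3$.

\end{document}
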